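# Commensurability and Critical States in Large Josephson Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a commensurate field, a Josephson junction with periodic columnar defects is known to behave like a uniform junction with an effective penetration depth. We extend this mapping to arbitrary defect patterns, with an error bound, and use it to find the critical current of in-line junctions of length $W$. For a perfect array, the effective penetration depth gives the height of a commensurate peak asymptotically exactly, uniformly in $W$. If the defect edges are randomly displaced, by however little, the high-field effective junction is instead a random-phase model with no parameters. We prove that the critical current then obeys a Bean law with current density proportional to the $-4/3$ power of the local field. At fixed applied field it grows as $W^{3/7}$, where only an upper bound of order $W^{1/2}$ was known. The amplitude is fixed by one universal number and does not depend on the size of the displacements. For the perfect array the critical current stays bounded.

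## I. INTRODUCTION

The current that a type II superconductor carries without loss is usually estimated in two steps. Collective pinning theory [1] supplies a local pinning force, and the critical-state model [2] turns this force into a total current. Both steps are approximate, and they can seldom be tested against the underlying field equations.

A large Josephson junction allows such a test. Its static states obey one scalar equation, and its defects can be drawn lithographically. Periodic arrays produce peaks in the critical current when the vortex and defect lattices match [3]. Itzler and Tinkham observed the decay of these peaks when the defects are randomly shifted [4].

On the theoretical side, Vinokur and Koshelev [5] applied collective pinning theory to junctions. Fehrenbacher, Geshkenbein and Blatter [6] studied pinned states for periodic and random defects. Balents and Simon [7] showed by averaging that a periodic junction near a commensurate field maps onto a uniform one with an effective penetration depth. Related states in junctions with alternating coupling were studied in Ref. [8]. The averaging does not cover disordered arrays, and it does not control errors that accumulate along a long junction. For step-like disorder, Ref. [7] proved that the critical current is at most of order $W^{1/2}$, but did not determine its growth.

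Here we give a form of the mapping that holds for every pattern, and we solve the long-junction problem for both perfect and disordered arrays. The results are Eq. (4.2) and Eqs. (5.2) and (5.3). The exponents in the disordered case are those suggested by combining Refs. [1] and [2]. What we add is a proof from the sine-Gordon equation, with the leading amplitude, for arbitrarily weak disorder.

Section II describes the junction and a comparison principle for its static states. Section III contains the general mapping. We apply it to periodic arrays in Section IV and to disordered arrays in Section V. Section VI discusses the consequences and limits of the results. Appendix A treats the low-field region of a disordered array.

## II. LARGE JOSEPHSON JUNCTIONS

The junction occupies $0<x<W$, $0<y<L$. The field and the defects are parallel to $y$, and the current is fed along $x$ (the symmetric in-line geometry). We measure lengths in units of the Josephson penetration depth $\lambda_J$. The local tunneling current density is $j_0\alpha(x)$, with $0\le\alpha\le1$. A static phase difference satisfies [9]

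$$\gamma''=\alpha(x)\sin\gamma,\qquad \gamma'(0)=h-\frac I2,\qquad \gamma'(W)=h+\frac I2. \tag{2.1}$$

The slope $\gamma'$ is the local field and $h$ is the applied field, both in units of $\phi_0/2\pi d\lambda_J$, where $d$ is the magnetic thickness. The current $I$ is in units of $j_0L\lambda_J$. The critical current $I_c(h,W)$ is the largest $I$ for which a solution exists. Our patterns consist of cells of length $a$, and $W$ is a whole number of cells.

Nothing is lost by taking $\gamma$ independent of $y$. If a two-dimensional static state exists, its shifts by multiples of $2\pi$ confine the relaxational flow started from $y$-independent data. That flow then has a $y$-independent static limit point.

Everything in this section also holds with $\alpha\sin\gamma$ replaced by $\mathrm{Im}(\zeta e^{i\gamma})$, for complex $\zeta(x)$ with $|\zeta|\le1$.

Consider all solutions with $\gamma'(x)=v$ and arbitrary $\gamma(x)$, and define

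$$V_{x,x'}(v)=\max_{\gamma(x)}\gamma'(x'). \tag{2.2}$$

If $x$ is read as time, Eq. (2.1) describes a pendulum and $V$ is its greatest final velocity. It helps to allow the velocity to be lowered at will. A *braked path* is a continuous function with piecewise Lipschitz slope that satisfies $\gamma''\le\alpha\sin\gamma$, and whose slope jumps only downward. We claim that

$$V_{x,x'}(v)\ge v, \tag{2.3}$$

$$\gamma'(x')\le V_{x,x'}(v)\quad\text{for every braked path with }\gamma'(x)\le v, \tag{2.4}$$

and that every $v'$ between $v$ and $V_{x,x'}(v)$ is the final slope of a solution with initial slope $v$.

To prove this, note that solutions with end slopes $v,v'$ are the stationary points of

$$F=\int_x^{x'}\left[\tfrac12\gamma'^2+\alpha(1-\cos\gamma)\right]+v\gamma(x)-v'\gamma(x').$$

For $v'=v$ this functional is invariant under $\gamma\to\gamma+2\pi$, so it has a minimizer $\gamma_0$. This gives Eq. (2.3).

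Now take $v'\ge v$ and a braked path with initial slope at most $v$ and final slope at least $v'$. It is a supersolution of the boundary value problem, and $\gamma_0$ is a subsolution. A shift by a multiple of $2\pi$ puts it above $\gamma_0$. We use the standard theorem [10] that, when a subsolution lies below a supersolution, the minimizer of $F$ among the functions between them is a solution. This proves the remaining claims.

The solution can be chosen with nonnegative second variation. Minimize $F$ between a solution $\gamma$ and $\gamma+2\pi$. The minimizer either lies strictly between the two or equals one of them, so it is minimal under small perturbations of one sign. This suffices, because the lowest eigenmode has one sign.

By Eq. (2.4), $V$ is nondecreasing in $v$. Hence static states exist exactly for $0\le I\le I_c$, where

$$V_{0,W}(h-I_c/2)=h+I_c/2. \tag{2.5}$$

Monotonicity also gives

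$$V_{x,x''}(v)\le V_{x',x''}\big(V_{x,x'}(v)\big). \tag{2.6}$$

There is a reverse inequality with a bounded loss:

$$V_{x,x''}(v)\ge V_{x'+a,x''}\big(V_{x,x'}(v)-r_0\big),\qquad r_0=\frac{2\pi}{a}+2a. \tag{2.7}$$

To see this, brake the optimal solution at $x'$ by an amount between $0$ and $2\pi/a+a$. Since $|\gamma''|\le1$, the phases reached at $x'+a$ cover an interval of length $2\pi$, and the slope falls by at most $r_0$. After a second braking the path can join the optimal solution of the remaining interval.

## III. JUNCTIONS WITH DEFECTS

We now derive the mapping for an arbitrary pattern. Choose a starting point $x_0$, a reference field $v$ and a length $\ell$, and set

$$x=x_0+\ell t,\qquad u=\gamma-v\ell t,\qquad p=\dot u=\ell(\gamma'-v).$$

The sine-Gordon equation becomes

$$dp=\mathrm{Im}\big(e^{iu}\,dZ\big),\qquad Z(t)=\ell\int_0^{\ell t}\alpha(x_0+s)\,e^{ivs}\,ds. \tag{3.1}$$

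The pattern enters only through the curve $Z$ in the complex plane. A uniform junction at zero field corresponds to a straight line.

The derivative of $Z$ oscillates rapidly, but it can be eliminated. In terms of $w=p-\mathrm{Im}(e^{iu}Z)$, Eq. (3.1) reads

$$\dot u=w+\mathrm{Im}(e^{iu}Z),\qquad \dot w=-\mathrm{Re}(e^{iu}Z)\,\dot u. \tag{3.2}$$

These equations are exact, and they make sense for every continuous $Z$ with $Z(0)=0$. Let $z=\|Z\|_T$ be the maximum of $|Z|$ on $[0,T]$. Since $|\dot w|\le z(|w|+z)$,

$$(|p(0)|+z)e^{-zt}-2z\le|p(t)|\le(|p(0)|+z)e^{zt}. \tag{3.3}$$

Now compare two curves $Z$ and $\tilde Z$, with the same initial data. If their norms, $|p(0)|$ and $T$ are bounded, Gronwall's inequality applied to Eq. (3.2) gives

$$\|u-\tilde u\|_T+\|p-\tilde p\|_T\le C\,\|Z-\tilde Z\|_T, \tag{3.4}$$

where $C$ depends only on these bounds. This is the general mapping: *two junctions have nearly the same static solutions whenever their curves $Z$ are uniformly close.*

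Let $M_T[Z]$ be the maximum of $p(T)$ over $u(0)$, with $p(0)=0$. It is continuous in $Z$, satisfies $|M_T|\le ze^{zT}$, and gives

$$V_{x_0,x_0+\ell T}(v)=v+M_T[Z]/\ell. \tag{3.5}$$

The mapping also controls the critical current. Let $\mathcal J(T)$ be the zero-field critical current of the uniform junction $\ddot u=\sin u$ of length $T$. Take $v=h$ and $W=\ell T$, and suppose that $\|Z-e^{i\varphi}t\|_T\le\rho$ for some constant $\varphi$ and small $\rho$. Then

$$|\ell I_c-\mathcal J(T)|\le C\rho, \tag{3.6}$$

with $C$ bounded for bounded $T$. Indeed, by Eq. (2.5), $\ell I_c$ is the zero of the function $s\mapsto\max p(T)-s/2$, computed with $p(0)=-s/2$. This function decreases at rate at least $1/2$, and by Eq. (3.4) it differs from that of the uniform junction by $O(\rho)$.

## IV. PERIODIC DEFECTS

Let $\alpha$ have period $a$, put $q=2\pi/a$, and take the commensurate field $h=nq$. Assuming $c_n\ne0$, define

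$$c_n=\frac1a\int_0^a\alpha e^{inqx}dx,\qquad \tilde\lambda=|c_n|^{-1/2},\qquad \rho=\tilde\lambda\max_x\left|\int_0^x(\alpha e^{inqs}-c_n)\,ds\right|. \tag{4.1}$$

The length $\tilde\lambda$ is the effective penetration depth of Ref. [7]. We show that, for $a\le\tilde\lambda$,

$$\sup_W\left|\tilde\lambda\,I_c(nq,W)-\mathcal J(W/\tilde\lambda)\right|\to0\qquad\text{as }\rho\to0, \tag{4.2}$$

uniformly over patterns and orders $n$.

Take $\ell=\tilde\lambda$ and shift $u$ by $\arg c_n$. Then $Z=t+Y(t)$, where $Y$ has period $\epsilon=a/\tilde\lambda\le1$, $Y(0)=0$ and $|Y|\le\rho$. For bounded $T=W/\tilde\lambda$ the claim is Eq. (3.6). It remains to show that both terms in Eq. (4.2) are close to 4 for all large $T$. Fix a small $\eta>0$.

For the upper bound, use $w=p-\mathrm{Im}(e^{iu}Y)$, so that

$$\dot u=w+\mathrm{Im}(e^{iu}Y),\qquad \dot w=\sin u-\mathrm{Re}(e^{iu}Y)\,\dot u.$$

On bounded sets this differs from the free pendulum by $O(\rho)$, together with any fixed number of derivatives in $u$ and $w$. Consider the rotating pendulum orbits with $w>0$ and energy $E=w^2/2+\cos u$ in $[1+\eta,1+2\eta]$. In terms of $E$ and the angle variable $\vartheta$, the map across one cell is

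$$\vartheta\to\vartheta+\epsilon[\omega(E)+F_1],\qquad E\to E+\epsilon F_2, \tag{4.3}$$

with $\omega'>0$ and $F_1,F_2=O(\rho)$ in every $C^k$ norm.

At cell boundaries $w=p$. The map therefore preserves area, and it carries no net area along the cylinder, because $\oint\alpha\sin\gamma\,d\gamma=0$. Thus every closed curve around the cylinder meets its image. Moser's small twist theorem [11] states that such a map has an invariant closed curve around the annulus if $F_1$ and $F_2$ are small enough in a suitable $C^k$ norm. The required smallness is independent of $\epsilon\in(0,1]$. This use of the theorem is familiar for periodically driven pendulums [12].

For small $\rho$ the invariant curve exists, and it lies in $0<p\le2+\eta$. A solution with $p(0)\le0$ starts below it and remains below it at every cell boundary. Hence $\tilde\lambda I_c\le4+2\eta$ for all $W$.

For the lower bound, take a small $\delta=\delta(\eta)>0$ and consider $\ddot y=\sin y-\delta$. Its orbits that turn just to the right of the saddle $y=\arcsin\delta$ take arbitrarily long to do so. For every $T\ge T_0(\eta)$ there is therefore an arc of duration $T$, from $y=\pi$ back to $y=\pi$, with

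$$|\dot y|\le2,\qquad -\dot y(0)=\dot y(T)\ge2-\eta.$$

Define $u$ by $u(0)=y(0)$ and

$$\dot u=\dot y-(u-y)+\mathrm{Im}(e^{iu}Y).$$

Then $|u-y|\le\rho$ and $|\dot u-\dot y|\le2\rho$ at all times. Differentiating, for $\rho\le1$,

$$\ddot u\le\sin u+\mathrm{Im}(e^{iu}\dot Y)-\delta+7\rho.$$

If $7\rho\le\delta$ this is a braked path, and Eq. (2.4) gives $\tilde\lambda I_c\ge4-2\eta-4\rho$. Both bounds also hold for $Y=0$, that is, for $\mathcal J$. This proves Eq. (4.2).

As an example, take rectangular defects of width $0<w_d<a$, with $\alpha=1-\Delta$ inside and $\alpha=1$ outside, where $0<\Delta\le1$. For $n\ge1$,

$$|c_n|=\frac{\Delta|\sin(\pi nw_d/a)|}{\pi n},\qquad \rho\le\frac{6\tilde\lambda}{nq}=\frac{3a}{\sqrt{\pi n\Delta|\sin(\pi nw_d/a)|}}. \tag{4.4}$$

The condition $a\lesssim\lambda_J$ of Ref. [7] is thus unnecessary at high orders. For any $a$, we have $\rho\to0$ along a sequence of $n$ on which the sine stays away from zero. Invariant curves then exist at arbitrarily high fields. Consequently, *for a perfect rectangular array, $I_c(h,W)$ is bounded in $W$ at every $h$.*

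## V. DISORDERED DEFECTS

We now let the defect in the $n$th cell extend from $na+\xi_n^-$ to $na+\xi_n^+$. All edge positions are independent. The $\xi_n^-$ share one probability density and the $\xi_n^+$ another. These densities have bounded variation and are supported in disjoint subintervals of $(0,a)$, the first to the left of the second. They may be arbitrarily narrow. Define

$$L_c(v)=\left(\frac{av^2}{\Delta^2}\right)^{1/3},\qquad \Phi(v)=\int_0^vL_c^2=\frac37\left(\frac a{\Delta^2}\right)^{2/3}|v|^{7/3}\,\mathrm{sgn}\,v. \tag{5.1}$$

The length $L_c$ takes the place of $\tilde\lambda$. We will prove that there is a universal constant $0<\kappa<3$, defined in Eq. (5.7), such that

$$\frac{\Phi(h+I_c/2)-\Phi(h-I_c/2)}{W}\to\kappa\qquad\text{as }\frac{W}{L_c(1+|h|)}\to\infty. \tag{5.2}$$

The convergence is in probability, uniformly in $h$. At fixed $h$ it is almost sure, and it gives, in ordinary units,

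$$\frac{I_c}{j_0L\lambda_J}\sim2\left(\frac{7\kappa}6\right)^{3/7}\Delta^{4/7}\left(\frac{\lambda_J}a\right)^{2/7}\left(\frac W{\lambda_J}\right)^{3/7}. \tag{5.3}$$

### 1. The Random-Phase Junction

Let $|v|\to\infty$ and $\ell/L_c(v)\to1$, and let $x_0$ be a cell boundary. Integrating Eq. (3.1) by parts gives

$$Z(t)=\frac{i\ell\Delta}{v}\sum_{0\le n<\ell t/a}e^{ivna}\left(e^{iv\xi_n^+}-e^{iv\xi_n^-}\right)+O(\ell/|v|). \tag{5.4}$$

The terms are independent and of size $O(\ell^{-1/2})$, and $\ell/|v|\to0$. Bounded variation implies that the averages of $e^{iv\xi}$ and $e^{2iv\xi}$ are $O(1/|v|)$. The mean of the sum is therefore $O(\ell^2/v^2)\to0$, even at commensurate fields. Its real and imaginary parts are asymptotically uncorrelated, each with variance $t\ell^3\Delta^2/av^2\to t$.

By the invariance principle for bounded independent summands, $Z$ converges in law on $[0,T]$ to $B=B_1+iB_2$, where $B_1$ and $B_2$ are independent standard Brownian motions. Hoeffding's maximal inequality bounds the probability that $\|Z\|_T>z$ by $Ce^{-cz^2}$, uniformly. Hence, for any continuous functional with $|\Psi[Z]|\le Ce^{C\|Z\|_T}$,

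$$\langle\Psi[e^{i\theta}Z]\rangle\to\langle\Psi[B]\rangle,\qquad \langle\Psi[e^{i\theta}Z]^2\rangle=O(1), \tag{5.5}$$

uniformly in $\theta$. Brackets denote disorder averages.

By Eq. (3.4), the effective junction is

$$du=p\,dt,\qquad dp=\sin u\,dB_1+\cos u\,dB_2. \tag{5.6}$$

This is the one-dimensional random-phase model of Fukuyama and Lee [13]. Since $u$ is differentiable, the solution defined by Eq. (3.2) agrees with the Itô solution. We set

$$m(T)=\langle M_T[B]\rangle,\qquad \kappa=\inf_{T=1,2,\dots}\frac{m(T)}T. \tag{5.7}$$

An upper bound on $\kappa$ follows from the dependence on $\theta=u(0)$. For each fixed $\theta$, $p$ is a martingale with mean zero. Also $M_T\le p(T)|_{\theta=0}+\frac12\int_0^{2\pi}|\partial_\theta p|\,d\theta$. Itô's formula shows that $f=\langle(\partial_\theta u)^2\rangle$ obeys $\dddot f=2f$, with $f(0)=1$, $\dot f(0)=\ddot f(0)=0$ and $\ddot f=2\langle(\partial_\theta p)^2\rangle$. Thus

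$$m(T)^2\le\pi^2\sum_{k\ge0}\frac{2^kT^{3k+1}}{(3k+1)!}.$$

At $T=2$ the sum is less than $3.5$, so $\kappa<3$.

### 2. Current Density at High Fields

We next prove the local form of the Bean law. Let $|v|\to\infty$, and let $X$ be a whole number of cells with $X/L_c(v)\to\infty$ and $X/L_c(v)^2$ bounded. Then, in probability,

$$V_{0,X}(v)-v=(\kappa+o(1))\,\frac X{L_c(v)^2}. \tag{5.8}$$

Let $\ell$ be $L_c(v)$ rounded to whole cells. We will use three sequences of slopes $U_0=v,U_1,\dots$. In each, $U_{k+1}$ is obtained on a fresh block of length $O(\ell)$, with reference field $U_k$. The increment $\ell(U_{k+1}-U_k)$ is a functional of the type in Eq. (5.5).

All three obey a law of large numbers. Stop the sequence if $|U_k-v|$ exceeds $|v|^{1/2}$. Before that time, each increment has bounded conditional variance, and its conditional mean is the Brownian value plus $o(1)$. Over $N=O(X/\ell)$ steps, Kolmogorov's inequality for martingales keeps the partial sums within $o(N)$ of the sums of Brownian means, in probability. Since $N/\ell$ is bounded, $U_k-v$ remains of order one, and the probability of stopping tends to zero.

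*Upper bound.* Fix an integer $T$, and put $U_{k+1}=U_k+M_T[Z]/\ell$ on successive blocks of length $T\ell$. By Eqs. (2.6) and (3.5), this sequence bounds $V$ from above. A final incomplete block adds $O(1/\ell)$ in probability, by Eq. (3.3). Therefore

$$\frac{\ell^2}X\,[V_{0,X}(v)-v]\le\frac{m(T)}T+o(1). \tag{5.9}$$

*Lower bound.* The optimal solutions of successive blocks do not join, because their phases differ. We join them by braking in a block of length $\ell$.

In such a block let $z=\|Z\|_1$, and start from any phase with $p(0)=-b$. Let $b$ range from $0$ to $b_*$, where

$$(b_*+z)e^{-z}=2\pi+2z+ze^z.$$

By Eq. (3.3), $p\ge-ze^z$ throughout the block for $b=0$, while $p\le-2\pi-ze^z$ for $b=b_*$. The final phases therefore cover the whole circle. For all these $b$,

$$p(1)\ge-\Lambda(z),\qquad \Lambda(z)=(2\pi+2z+ze^z)e^{2z}.$$

Braking again, we can reach every phase with a loss of slope of exactly $\Lambda(z)/\ell$. The constant $r=\langle\Lambda(\|B\|_1)\rangle$ is finite and does not depend on $T$.

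Now alternate two kinds of step. On a block of length $T\ell$, follow the optimal solution and gain $M_T/\ell$. On a block of length $\ell$, give up $\Lambda/\ell$ to reach the phase that the next optimal solution requires. The slopes $U_k$ depend only on blocks already crossed, although the path itself depends on later ones. The leftover interval costs nothing, by Eq. (2.3). Equation (2.4) gives

$$\frac{\ell^2}X\,[V_{0,X}(v)-v]\ge\frac{m(T)-r}{T+1}-o(1). \tag{5.10}$$

Since $m(T)\ge\kappa T$, letting $T\to\infty$ here and taking the infimum in Eq. (5.9) proves Eq. (5.8). We also obtain $\kappa T\le m(T)\le\kappa(T+1)+r$, so $m(T)/T$ converges to $\kappa$ with an error $O(1/T)$.

*Positivity of $\kappa$.* Use blocks of length $2\ell$. At the start of each, either do nothing or brake by $\pi/\ell$, whichever gives the larger slope at the end of the block. Let $p^b$ be the solution with $u(0)=0$ and $p(0)=-b$. Because $\langle p^0(2)\rangle=0$ in the model (5.6), the limiting mean increment is

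$$g=\big\langle\max\{p^\pi(2)-p^0(2),\,0\}\big\rangle.$$

Consider a curve $Z$ that vanishes on $[0,1]$, moves quickly to $-i\pi$, and stays there. At $t=1$ the two phases are $0$ and $-\pi$, so the two solutions receive opposite kicks. This gives $p^0(2)\approx-\pi$ and $p^\pi(2)\approx0$. By Eq. (3.4), $p^\pi(2)>p^0(2)$ on a neighborhood of this curve, and every such neighborhood has positive Wiener measure. Hence $g>0$. Comparing this braked path with Eq. (5.9) yields $\kappa\ge g/2>0$.

### 3. Critical Current of a Long Junction

In a long junction the field changes by a large amount, and it may pass through the low-field region where Eq. (5.8) does not apply. Let $\tau(v_0,v_1)$ be the first cell boundary $x$ at which $V_{0,x}(v_0)\ge v_1$.

First fix $K>r_0$. There are a constant $c>0$ and lengths $X_b\le C(1+|b|)^{4/3}$ such that

$$\mathrm{Prob}\{V_{0,X_b}(b-r_0)\ge b+K\}\ge c$$

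for all $b$. For large $|b|$ this follows from Eq. (5.8). For bounded $b$ it follows from Appendix A and the monotonicity of $V$.

By Eqs. (2.3) and (2.7), the event above can be tried afresh on successive stretches of length $X_b+a$. The trials are independent, and any success brings $V_{0,x}(b)$ up to $b+K$. Hence, for every $k$,

$$\langle\tau(b,b+K)^k\rangle\le C_{k,K}(1+|b|)^{4k/3}. \tag{5.11}$$

Equations (2.3) and (2.7) also give

$$V_{0,X}(b)\ge V_{0,x}(b)-r_0\qquad\text{for cell boundaries }x\le X. \tag{5.12}$$

So $\tau(b,b+K)\le X$ if $V_{0,X}(b)\ge b+K$, and $\tau(b,b+K)>X$ if $V_{0,X}(b)<b+K-r_0$. Using Eq. (5.8), with Eq. (5.11) to control the tails, we find as $|b|\to\infty$

$$\frac{K-r_0}\kappa-o(1)\le\frac{\langle\tau(b,b+K)\rangle}{L_c(b)^2}\le\frac K\kappa+o(1). \tag{5.13}$$

Next take $K>r_0+a$, and divide $[v_0,v_1]$ at the levels $b_j=v_0+jK$, with $N=\lfloor(v_1-v_0)/K\rfloor$. Then

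$$\sum_{j<N}\tau_j^-\le\tau(v_0,v_1)\le\sum_{j\le N}(\tau_j^++a),$$

where the terms of each sum are independent. The variable $\tau_j^+$ is distributed as $\tau(b_j,b_{j+1}+r_0)$, and $\tau_j^-$ as $\tau(b_j+a,b_{j+1})$.

For the upper bound, we pass from $b_j$ to $b_{j+1}+r_0$ and then spend one cell, as in Eq. (2.7), to reach every phase at slope $b_{j+1}$. For the lower bound, $V$ rises by at most $a$ per cell, so it is at most $b_j+a$ when it first reaches $b_j$. Equation (2.6) then applies from that point. In both cases the terms use disjoint runs of cells that begin at stopping times, which gives the independence.

Let $\beta=1+\max(|v_0|,|v_1|)$. For large $N$, the difference $D=\Phi(v_1)-\Phi(v_0)$ is of order $N\beta^{4/3}$, and $K\sum_jL_c(b_j)^2=(1+o(1))D$. By Eq. (5.13), the means of both sums are $[1+O(1/K)+o(1)]D/\kappa$. The levels at low field contribute only a bounded amount. By Eq. (5.11) and the Marcinkiewicz–Zygmund inequality, the $2k$th central moments of the sums are $O(N^k\beta^{8k/3})$. Choosing $K$ large, we obtain for all $\eta>0$ and $k$

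$$\mathrm{Prob}\left\{\left|\frac{\kappa\,\tau(v_0,v_1)}{\Phi(v_1)-\Phi(v_0)}-1\right|>\eta\right\}\le\frac{C_{\eta,k}}{(v_1-v_0)^k}. \tag{5.14}$$

It follows that, in probability and uniformly in $v$,

$$\Phi\big(V_{0,W}(v)\big)-\Phi(v)=(\kappa+o(1))W\qquad\text{as }\frac W{L_c(1+|v|)}\to\infty. \tag{5.15}$$

To see this, pass to a subsequence on which $W/L_c(1+|v|)^2$ is bounded or diverges. In the first case $|v|\to\infty$, and the claim is Eq. (5.8). In the second, define $v_\pm$ by $\Phi(v_\pm)-\Phi(v)=(1\pm\eta)\kappa W$. Then $v_\pm-v\to\infty$, and Eq. (5.14) gives $\tau(v,v_-+r_0)\le W<\tau(v,v_+)$ with probability tending to one. By Eq. (5.12), this implies $v_-\le V_{0,W}(v)<v_+$.

Finally, define $I_\pm$ by

$$\Phi(h+I_\pm/2)-\Phi(h-I_\pm/2)=(1\pm\eta)\kappa W.$$

The left side is at least $2\Phi(I_\pm/2)$, so $I_\pm=O(W^{3/7})$, and Eq. (5.15) applies with $v=h-I_\pm/2$. Together with Eq. (2.5) it gives $I_-<I_c<I_+$ with probability tending to one. This proves Eq. (5.2).

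At fixed $h$ we are in the second case above, with field differences of order $W^{3/7}$. For $k=3$ the probabilities in Eq. (5.14) are summable over $W=a,2a,\dots$. The Borel–Cantelli lemma then gives Eq. (5.3).

The same estimate fixes the field inside the junction. Any solution obeys $\gamma'(x)\le V_{0,x}(\gamma'(0))$ and $\gamma'(W)\le V_{x,W}(\gamma'(x))$. At $I=I_c$ and fixed $x/W$, applying Eq. (5.15) to both pieces gives, in probability,

$$\Phi(\gamma'(x))=\Phi(h-I_c/2)+\kappa x+o(W). \tag{5.16}$$

This is the Bean profile for the current density $\kappa/L_c(\gamma')^2$.

### 4. Surviving Peaks and Overlap Junctions

Low-order peaks survive weak disorder in junctions of moderate length. Let $\chi_\pm=\langle e^{inq\xi^\pm}\rangle$, and define $\tilde\lambda$ from the averaged pattern, for which $|c_n|=\Delta|\chi_+-\chi_-|/2\pi n$. At $h=nq$ and $\ell=\tilde\lambda$, the curve $Z-e^{i\arg c_n}t$ lies within $O(\tilde\lambda/nq)$ of a sum of independent centered terms. The variance of that sum per unit $t$ is

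$$\sigma^2=\left(2-|\chi_+|^2-|\chi_-|^2\right)\left[\frac{\tilde\lambda}{L_c(nq)}\right]^3.$$

At fixed $W/\tilde\lambda$, Kolmogorov's inequality and Eq. (3.6) give

$$\tilde\lambda I_c=\mathcal J(W/\tilde\lambda)+O(\sigma+\tilde\lambda/nq) \tag{5.17}$$

in probability, as these two parameters tend to zero.

The high-field law also holds for a narrow overlap junction with uniform bias $j$, which obeys $\gamma''=\alpha\sin\gamma-j$ with $\gamma'(0)=\gamma'(W)=h$. Adding $jx^2/2$ to $\gamma$ produces an in-line problem with coupling $\zeta=\alpha e^{-ijx^2/2}$ and end slopes $h$ and $h+jW$.

Take $j=f_0/L_c(h)^2$ with fixed $f_0>0$, and let $h\to\infty$ with $L_c\ll W=O(L_c^2)$. The extra phase shifts the local wave number in Eq. (5.4) by only $jx=O(1)$. The estimates of the means and variances are unchanged, and so is Eq. (5.8). With probability tending to one, a static state therefore exists if $f_0<\kappa$ and does not exist if $f_0>\kappa$.

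## VI. CONCLUSION

We have extended the effective-junction mapping to arbitrary columnar patterns by representing the pattern as the curve $Z$. For a periodic array at a commensurate field this curve is nearly straight. The effective penetration depth of Ref. [7] then gives the peak height at all junction lengths. For a disordered array at high field the curve is Brownian, and the effective junction is the random-phase model.

The two cases differ sharply in long junctions. A perfect rectangular array has a bounded critical current. Arbitrarily small independent displacements of its edges make the current grow as $W^{3/7}$, with an amplitude independent of the displacements. The reason is that the current raises the internal field until the vortex spacing is smaller than the spread of the edges. Beyond that point the edge phases are effectively uniform.

Equation (5.2) also shows how a finite critical current density, argued for in Refs. [5,6], can coexist with the vanishing density proved in Ref. [7]. At high field and for $L_c(h)\ll W\ll|h|L_c(h)^2$, it gives $I_c/W\approx\kappa/L_c(h)^2\propto|h|^{-4/3}$. In longer junctions the self-field dominates, and $I_c/W$ falls as $W^{-4/7}$.

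Several questions remain open. We have bounded $\kappa$ but not evaluated it. We have not estimated the length at which a weakly disordered array crosses over to Eq. (5.3). Identical defects that are shifted rigidly are not covered, because their form factor has zeros, and their exponent may differ. Wide overlap junctions and dynamics are also outside the analysis.

## APPENDIX A: ESCAPE FROM LOW FIELDS

We show that, for any $v_0<v_1$, there is an $n$ such that $V_{0,na}(v_0)>v_1$ with positive probability. The idea that twist maps without a common invariant curve permit unbounded drift is due to Moeckel and Le Calvez [14]. The argument here is direct.

Call a cell admissible if its edges lie in the supports of their distributions. It defines an area-preserving map $P$ of the cylinder with coordinates $\gamma$ and $v=\gamma'$. Let $\mathcal A$ be the open set of points reached from $\{v<v_0\}$ by finite, possibly empty, sequences of admissible cells.

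If $\mathcal A$ contains a point with $v>v_1$, the claim follows from Eq. (2.4) and continuity in the edge positions. Suppose it does not. Then $\mathcal A$ contains a lower half-cylinder and is bounded above. Each admissible $P$ maps $\mathcal A$ into itself and carries no net area along the cylinder. Hence $P(\mathcal A)=\mathcal A$ up to a set of measure zero.

A density of bounded variation is positive on some interval $[s,s+\delta_0]$. Fix the right edge, and let $P_\delta$ be the map with the left edge at $s+\delta$. Denote the pendulum flows outside and inside the defect by $\phi_{\rm out}$ and $\phi_{\rm in}$. Then

$$P_\delta=P_0\circ\phi_{\rm out}^{-s}\circ\psi_\delta\circ\phi_{\rm out}^{s},\qquad \psi_\delta=\phi_{\rm in}^{-\delta}\circ\phi_{\rm out}^{\delta}.$$

The indicator function $G$ of $\phi_{\rm out}^s(\mathcal A)$ is therefore invariant almost everywhere under each area-preserving map $\psi_\delta$.

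At $\delta=0$, the derivative of $\psi_\delta$ is the vector field $\Delta\sin\gamma\,\partial_v$. Integrating against a test function and differentiating gives $\sin\gamma\,\partial_vG=0$ in the sense of distributions. Thus $G$ is independent of $v$ almost everywhere. But $G=1$ for large negative $v$ and $G=0$ for large positive $v$. This contradiction proves the claim.
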